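\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\new}{\mathrm{new}}

\title{Cyclic Points of Large Degree on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus $g \geq 3$. For all but finitely many primes $\ell$, we prove that every subvariety of $X^\ell / C_\ell$ of dimension at least 2 is of general type. We prove versions of this for $g = 2$ and for composite degrees. Under the Bombieri--Lang conjecture, this classifies the infinite families of cyclic points of degree $\ell$ on $X$, however large $\ell$ is compared to $g$: they come from cyclic covers of rational or elliptic curves which map onto $X$. We give two unconditional criteria which exclude such covers. They apply to pointless curves of arbitrary rank with simple Jacobian, and to $X_0(N)$ for all large squarefree composite $N$.
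\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $K$ and a curve $X / K$ of genus $g \geq 2$, with Jacobian $J$. A point $P \in X(\bar{K})$ is \emph{cyclic of degree $n$} if $K(P) / K$ is Galois with group $C_n$. If $\tau$ generates this group, then $(P, \tau P, \ldots, \tau^{n - 1} P)$ defines a $K$-point of $X^n / C_n$, where $C_n$ permutes the factors cyclically. We ask when there are infinitely many such points, and where they come from.

Rawson answered this for $n = 3$ and $g \geq 5$: almost all cyclic cubic points lie in fibres of degree 3 morphisms from $X$ to curves of genus at most 1 \cite{RawCubic}. He also found a genus 3 curve for which this fails, because the points are pushed forward from a cover of $X$. The same construction works in other degrees.

\begin{example}
Let $K = \Q(\zeta_5)$ and let $Z \subset \PP^4$ be Bring's curve $\sum x_i = \sum x_i^2 = \sum x_i^3 = 0$, of genus 4. A 5-cycle has four fixed points on $Z$, all defined over $K$, and so the quotient by it is $\PP^1$. The fibres of $Z \to \PP^1$ give infinitely many cyclic quintic points on $Z$. Their images give infinitely many cyclic quintic points on the genus 2 curve $Z / \langle (12)(34) \rangle$.
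\end{example}

We call such a configuration a \emph{cyclic source} for $X$: it is a cyclic cover of a $\PP^1$ or of a positive rank elliptic curve, together with a morphism from this cover to $X$ (see Definition~\ref{source}). Our aim is to show that there are no other infinite families. We do so in the following degrees.

\begin{defn}
An integer $n \geq 2$ is \emph{admissible} for $X$ if one of the following holds.
\begin{itemize}
 \item[(A)] $n$ is an odd prime, and for each simple factor $A$ of $J_{\bar{K}}$, the centre of $\End(A) \otimes \Q$ is either totally real or unramified at $n$.
 \item[(B)] $g \geq 3$ and $\End(J_{\bar{K}}) = \mathbb{Z}$, and either $n$ is a prime power or the gonality of $X_{\bar{K}}$ exceeds $2^\nu$, where $\nu$ is the number of primes dividing $n$.
\end{itemize}
\end{defn}

For every curve, all but finitely many primes are admissible. If the centres in (A) are totally real, as they are for a very general curve, then every odd prime is admissible.

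\begin{theorem}
Let $n$ be admissible for $X$, and assume the Bombieri--Lang conjecture over $K$. Then there is a finite set of cyclic sources from which all but finitely many cyclic points of degree $n$ on $X$ arise. In particular, $X$ has infinitely many cyclic points of degree $n$ if and only if it has a cyclic source of degree $n$.
\label{mainarith}
\end{theorem}

The variety $X^n / C_n$ is known to be of general type for $n \geq 3$ \cite{RawSolv}, so the conjecture places the cyclic points in a proper closed subset. To say more, one must understand all of the subvarieties of $X^n / C_n$. For large $n$ the map to the Jacobian cannot do this, as its fibres have dimension $n - g$. The main work of this paper is the following unconditional theorem. We call an irreducible subvariety of $X^n / C_n$ \emph{free} if its general point has $n$ distinct coordinates. When $n$ is prime, a subvariety of dimension at least 2 which is not free is birational to a subvariety of $X^n$, and so is of general type.

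\begin{theorem}
Let $n$ be admissible for $X$, and let $W$ be a free subvariety of $(X^n / C_n)_{\bar{K}}$ of dimension at least 2. If $g \geq 3$, then $W$ is of general type. If $g = 2$, then either $W$ is of general type, or $W$ is a surface and a smooth projective model of $W$ has a finite \'etale cover which maps onto a curve of genus at least 2.
\label{maingeom}
\end{theorem}

Cyclic sources show that the bound on the dimension cannot be lowered. Some condition on $n$ is also needed, since $\Sym^2 X$ is birational to an abelian surface when $g = 2$.

We next give two ways to rule out cyclic sources. Viray and Vogt proved, unconditionally, that a pointless curve whose Jacobian has rank 0 has finitely many cyclic points of degree $\ell$ for all large primes $\ell$ \cite{VirVog}. Theorem~\ref{mainarith} allows the rank to be arbitrary.

\begin{theorem}
Assume the following
\begin{itemize}
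 \item $J$ contains no elliptic curve of positive rank over $K$
 \item $X(K)$ is empty.
\end{itemize}
Then for all sufficiently large primes $\ell$, $X$ has no cyclic source of degree $\ell$ and, assuming the Bombieri--Lang conjecture, only finitely many cyclic points of degree $\ell$.
\label{mainpointless}
\end{theorem}

The second criterion allows rational points, and is read off from the dual graph of one fibre.

\begin{theorem}
Let $\ell$ be a prime. Assume the following
\begin{itemize}
 \item $X$ has semistable reduction at a place $v$, and the geometric special fibre has two components $X_1, X_2$ of geometric genus at least 2
 \item $h \in \End_K(J)$ vanishes on every elliptic curve in $J$ of positive rank over $K$
 \item $\ell\, h(c) \neq 0$, where $c$ is the class of $X_1 - X_2$ in the N\'eron component group of $J$ at $v$ (see Section~\ref{secred}).
\end{itemize}
Then $X$ has no cyclic source of degree $\ell$.
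\label{mainred}
\end{theorem}

This applies to modular curves, and over all number fields at once.

\begin{theorem}
Let $N$ be a sufficiently large squarefree composite integer. For all odd primes $\ell$, with at most one exception, $X_0(N)$ has no cyclic source of degree $\ell$ over any number field. For such $\ell$, assuming the Bombieri--Lang conjecture over $K$, only finitely many $j$-invariants belong to elliptic curves with a cyclic $N$-isogeny over a cyclic degree $\ell$ extension of $K$.
\label{mainmod}
\end{theorem}

We do not prove any new case of the Bombieri--Lang conjecture, and each finiteness statement above depends on it. A proof of the conjecture was announced by Alp\"oge in December 2026 (see \cite[\S 1.4]{Tur}), but we keep it as a hypothesis. We leave open the degrees which are not admissible, and whether a curve with a rational point can have cyclic sources of infinitely many prime degrees.

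\subsection{Outline}
Section~\ref{secsource} relates cyclic sources to curves on $X^n / C_n$. Section~\ref{secforms} builds pluricanonical forms on a subvariety from eigenforms with conjugate faithful characters. Section~\ref{secsurf} treats surfaces, which are the hardest case, and Section~\ref{sechigh} deduces Theorems~\ref{maingeom} and~\ref{mainarith}. Theorem~\ref{mainpointless} is proved in Section~\ref{secpointless}, and Theorems~\ref{mainred} and~\ref{mainmod} in Section~\ref{secred}.

\subsection{Conventions}
The curve $X$ is smooth, projective and geometrically integral. By the Bombieri--Lang conjecture over $K$ we mean that the $K$-points of a geometrically integral variety of general type and of positive dimension are not Zariski dense. We write $\kappa$ for the Kodaira or Iitaka dimension. For the proof of Theorem~\ref{maingeom}, we fix an embedding $\bar{K} \subset \C$ and work over $\C$.

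\section{Cyclic sources}
\label{secsource}
We begin by making the construction of the introduction precise.

\begin{defn}
A \emph{cyclic source} of degree $n$ for $X$ is a pair of $K$-morphisms $\pi : Z \to Y$ and $f : Z \to X$, with $Z$ a smooth projective integral curve, such that
\begin{enumerate}
 \item $Y$ is a $\PP^1$ or an elliptic curve of positive rank;
 \item $\pi$ is Galois, with cyclic group $\langle \sigma \rangle$ of order $n$;
 \item $f$ is non-constant, and the $n$ morphisms $f \circ \sigma^i$ are distinct;
 \item infinitely many fibres of $\pi$ over $Y(K)$ are irreducible.
\end{enumerate}
The points $f(z)$ with $\pi(z) \in Y(K)$ are said to \emph{arise} from the source.
\label{source}
\end{defn}

For a degree 3 morphism from $X$ as in \cite{RawCubic}, $Z$ is the Galois closure and $Y$ is the discriminant curve.

\begin{lemma}
Infinitely many cyclic points of degree $n$ arise from a cyclic source of degree $n$. If $n$ is prime, then (1)--(3) imply that $Z$ is geometrically integral and that (4) holds.
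\label{sourceinf}
\end{lemma}
\begin{proof}
A point $z$ in an irreducible unramified fibre is cyclic of degree $n$, with conjugates $\sigma^i z$. For all but finitely many $z$, the points $f(\sigma^i z)$ are distinct, and then $K(f(z)) = K(z)$. This proves the first statement.

If $n$ is prime and $Z$ is not geometrically integral, then $Z_{\bar{K}}$ is a union of copies of $Y_{\bar{K}}$, and these have no non-constant map to $X$. So $Z$ is geometrically integral, of genus at least 2. A reducible fibre consists of $K$-points of $Z$, and there are finitely many of these by Faltings' Theorem.
\end{proof}

Let $S_n \subset (X^n / C_n)(K)$ be the set of points defined by the cyclic points of degree $n$, using all choices of the generator $\tau$.

\begin{proposition}
If the Zariski closure of $S_n$ has dimension at most 1, then all but finitely many cyclic points of degree $n$ arise from a finite set of cyclic sources.
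\label{dimone}
\end{proposition}
\begin{proof}
Let $Y$ be the normalisation of a one-dimensional component of the closure. It has infinitely many $K$-points, so it is a $\PP^1$ or an elliptic curve of positive rank. Pulling back $X^n \to X^n / C_n$ gives a $C_n$-torsor over a dense open subset of $Y$. The fibres over the points of $S_n$ are connected, so the torsor is connected. Let $Z$ be its smooth completion and $f : Z \to X$ the first coordinate. The other coordinates are the maps $f \circ \sigma^i$, so $f$ is non-constant and these maps are distinct. This is a cyclic source, and it accounts for all but finitely many points of $S_n$ on the component.
\end{proof}

\section{Eigenforms}
\label{secforms}
From here until the end of the proof of Theorem~\ref{maingeom}, $n$ is admissible, and we refer to the two cases of the definition as (A) and (B).

Let $W_0 \subset X^n / C_n$ be a free subvariety of dimension $k \geq 2$. Choose an irreducible component $V_0 \subset X^n$ of its pre-image, and let $G \subset C_n$ be the stabiliser of $V_0$, so that $W_0$ is birational to $V_0 / G$. Some projection $V_0 \to X^k$ is generically finite, and so $V_0$ is of general type. We may therefore assume that $G$ is non-trivial.

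Let $W$ be a smooth projective model of $W_0$, let $\pi : V \to W$ be the normalisation of $W$ in the function field of $V_0$, and let $\tilde{V}$ be a $G$-equivariant resolution of $V$. The $n$ projections give morphisms $f : \tilde{V} \to X$, which we call the \emph{coordinates}. They are distinct and $G$ permutes them freely, so none is constant. Their differentials span the cotangent space at a general point. In case (A), $G = C_n$ permutes the coordinates transitively.

Let $H \subset H^1(\tilde{V}, \C)$ be the sum of the spaces $f^* H^1(X, \C)$ over all coordinates $f$. For a character $\chi$ of $G$, let $H_\chi$ be the $\chi$-eigenspace of $H$, and $U_\chi \subset H_\chi$ the subspace of holomorphic forms. Then
$$H_\chi = U_\chi \oplus \overline{U_{\bar{\chi}}}.$$
Write $H^{\new}$ and $U^{\new}$ for the sums of the $H_\chi$ and of the $U_\chi$ over the faithful characters. The space $H^{\new}$ is a sub-Hodge structure defined over $\Q$, and $\mathrm{Aut}(\C)$, acting on the coefficients, permutes its summands $H_\chi$ transitively.

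\begin{lemma}
Let $f$ be a coordinate. At a general point of $\tilde{V}$, the components in $U^{\new}$ of the forms $f^* \omega$, for $\omega \in H^0(X, K_X)$, span a space containing $df$. In particular, $U^{\new}$ spans the cotangent space at a general point.
\label{span}
\end{lemma}
\begin{proof}
For each prime $p$ dividing $\#G$, choose $\sigma_p \in G$ of order $p$, and for a set $T$ of such primes put $f_T = f \circ \prod_{p \in T} \sigma_p$. The operator $\prod_p (1 - \sigma_p^*)$ kills the eigenspaces of the non-faithful characters. Hence
$$\sum_T (-1)^{\#T} f_T^* \omega$$
is a linear combination of the components of $f^* \omega$ in $U^{\new}$.

At a general point $z$, the points $f_T(z)$ are distinct, and there are at most $2^\nu$ of them. If the gonality of $X$ exceeds their number, then by Riemann--Roch they impose independent conditions on $H^0(X, K_X)$. Taking $\omega$ to vanish at all of them except $f(z)$, the displayed form is a non-zero multiple of $df$ at $z$.

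By admissibility, the only remaining case is that $\#G$ is a power of a prime $p$ and $X$ is hyperelliptic. The same argument works unless $f(z)$ and $f(\sigma_p z)$ are exchanged by the hyperelliptic involution for general $z$. In that case the displayed form is $2 f^* \omega$.
\end{proof}

The next lemma is the only place where the endomorphisms of $J$ are used.

\begin{lemma}
In case (A), let $H' \subset H^{\new}$ be a $G$-stable sub-Hodge structure defined over $\Q$. Then $\dim (H' \cap U_\chi)$ is the same for all $\chi \neq 1$. In particular, the spaces $U_\chi$ with $\chi \neq 1$ have a common dimension $a \geq 1$.

In case (B), $\dim U_\chi \geq 3$ for every faithful $\chi$.
\label{balanced}
\end{lemma}
\begin{proof}
In case (A), the isotypic components of the Hodge structure $H'$ are $G$-stable, so we may assume that $H'$ is a power of $H^1(A)$ for a simple factor $A$ of $J$. Its endomorphism algebra, $R$, is central simple over the centre, $L$, of $\End(A) \otimes \Q$. The algebra $R \otimes_\Q \C$ is a product of matrix algebras indexed by the embeddings of $L$. So the trace of an element of $R$ on $H'^{1, 0}$ is an integer combination of conjugates of its reduced trace, and lies in the Galois closure of $L$. The character of $G$ on $H'^{1, 0}$ thus takes values in the intersection of this Galois closure with $\Q(\zeta_n)$, which is a real field by (A). Hence $H' \cap U_\chi$ and $H' \cap U_{\bar{\chi}}$ have the same dimension. This is half the dimension of $H' \cap H_\chi$, which does not depend on $\chi \neq 1$. By Lemma~\ref{span}, $U^{\new} \neq 0$, so $a \geq 1$.

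In case (B), let $F$ be the field factor of $\Q[G]$ corresponding to the faithful characters, and let $f$ be a coordinate. The map $H^1(X, \Q) \otimes F \to H^1(\tilde{V}, \Q)$ given by $\omega \otimes \lambda \mapsto \lambda f^* \omega$ is an $F$-linear morphism of Hodge structures, and is non-zero by Lemma~\ref{span}. As $\End(J) = \mathbb{Z}$, its kernel is $H^1(X, \Q) \otimes I$ for an ideal $I$ of $F$. So it is injective, and $\dim U_\chi \geq g \geq 3$.
\end{proof}

We recall a classical theorem, in the form given in \cite{Cat}.

\begin{theorem}[Castelnuovo--de Franchis]
Let $\alpha_1, \ldots, \alpha_s$, with $s \geq 2$, be linearly independent holomorphic 1-forms on a smooth projective variety, such that $\alpha_i \wedge \alpha_j = 0$ for all $i, j$. Then there is a morphism $p$, with connected fibres, onto a smooth curve $B$, such that each $\alpha_i$ is pulled back from a holomorphic form on $B$.
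\label{cdf}
\end{theorem}

The idea of wedging eigenforms with conjugate characters goes back to the work of de Franchis and Comessatti on cyclic multiple planes \cite{Com}. A similar argument gives Pirola's theorem that hyperelliptic curves on abelian varieties are rigid \cite{Pir}.

\begin{lemma}
For each faithful $\chi$, $U_\chi \wedge U_{\bar{\chi}} \neq 0$. In case (A) with $a = 1$, $U_\chi \wedge U_\psi \neq 0$ for any two distinct non-trivial characters $\chi, \psi$.
\label{wedge}
\end{lemma}
\begin{proof}
Suppose $U_\chi \wedge U_{\bar{\chi}} = 0$. By Lemma~\ref{balanced}, both spaces are non-zero and their sum has dimension at least 2. All the forms in this sum are pointwise proportional, so they are pulled back along a morphism $p : \tilde{V} \to B$ as in Theorem~\ref{cdf}. Then $H_\chi \subset p^* H^1(B, \C)$. As the right hand side is defined over $\Q$, it contains $H^{\new}$. This contradicts Lemma~\ref{span}, since $k \geq 2$.

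For the second statement, if $U_\chi \wedge U_\psi = 0$ we again obtain a morphism $p$. Its general fibres are the leaves of an eigenform, so $G$ permutes them. Hence $H' = H^{\new} \cap p^* H^1(B, \C)$ is $G$-stable. It contains $U_\chi$, so by Lemma~\ref{balanced} it contains $U^{\new}$, and we have the same contradiction.
\end{proof}

We now look at the ramification of $\pi$. Let $E \subset V$ be a ramification divisor, with inertia group of order $e > 1$. Near a general point of $E$, there are analytic coordinates $y, x_2, \ldots, x_k$ such that $E$ is given by $y = 0$, the inertia group scales $y$ and fixes the $x_i$, and $y^e, x_2, \ldots, x_k$ are coordinates on $W$. We write all forms in the frame $dy / y, dx_2, \ldots, dx_k$. The \emph{order} of a form along $E$ is the least power of $y$ occurring in its coefficients. As the frame is invariant under inertia, the following hold.
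\begin{itemize}
 \item A holomorphic 1-form has order at least 0.
 \item For each faithful $\chi$ there is an integer $c_\chi$, with $0 < c_\chi < e$, such that the powers of $y$ occurring in the forms of $U_\chi$ are congruent to $c_\chi$ modulo $e$. These forms have order at least $c_\chi$, and $c_\chi + c_{\bar{\chi}} = e$.
 \item The pull-back of a local generator of $K_W$ has order $e$.
\end{itemize}
Since $V$ is normal, a holomorphic section of $K_{\tilde{V}}^{\otimes j}$ therefore defines a section of $\pi^* K_W^{\otimes j}$ if it has order at least $je$ along each ramification divisor. Recall also that $\kappa(W) = \kappa(V, \pi^* K_W)$, as $\pi$ is finite and surjective \cite[Theorem 5.13]{Uen}.

\begin{proposition}
Let $\chi$ be faithful, $\alpha \in U_\chi$ and $\beta \in U_{\bar{\chi}}$, and let $\gamma_3, \ldots, \gamma_k$ be any holomorphic 1-forms on $\tilde{V}$. Then $\alpha \wedge \beta \wedge \gamma_3 \wedge \cdots \wedge \gamma_k$ is a section of $\pi^* K_W$. Consequently:
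\begin{enumerate}
 \item $\kappa(W) \geq 0$;
 \item if $k \geq 3$, then $\kappa(W) \geq 1$;
 \item if $k \geq 3$ and we are in case (A), then $W$ is of general type.
\end{enumerate}
\label{sections}
\end{proposition}
\begin{proof}
Along each ramification divisor, the form has order at least $c_\chi + c_{\bar{\chi}} = e$, which proves the first statement.

By Lemma~\ref{wedge}, we can choose $\alpha \wedge \beta \neq 0$. We can then choose coordinates $f_3, \ldots, f_k$ whose differentials complete $\alpha, \beta$ to a basis of the cotangent space at a general point. Taking $\gamma_i = f_i^* \omega$, with $\omega \neq 0$, gives a non-zero section, and so (1).

If $k \geq 3$, replace $\gamma_3$ by $f_3^* \omega'$, where $\omega'$ is linearly independent from $\omega$. The ratio of the two sections is the non-constant function $(\omega' / \omega) \circ f_3$, which gives (2).

The group $G$ acts on the sections of $\pi^* K_W$. So in case (A), $(\omega' / \omega) \circ f$ is a ratio of two sections for every coordinate $f$. These functions generate a field of transcendence degree $k$, which gives (3).
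\end{proof}

\section{Surfaces}
\label{secsurf}
When $k = 2$, there are no forms $\gamma_i$ left to vary. We use instead that any two forms pulled back along the same coordinate have wedge product zero, and compare their leading terms along a ramification divisor.

\begin{proposition}
Suppose that $k = 2$ and that $W$ is not of general type. Then we are in case (A), $g = 2$, and $W$ has a finite \'etale cover which maps onto a curve of genus at least 2.
\label{surface}
\end{proposition}

We keep the assumptions of the proposition for the whole section. By Proposition~\ref{sections}, $\kappa(W)$ is 0 or 1, and we may take $W$ to be minimal. Let $C \subset W$ be a general fibre of the elliptic fibration if $\kappa(W) = 1$, and a general hyperplane section if $\kappa(W) = 0$. In both cases $K_W \cdot C = 0$. The curve $C$ meets the branch locus transversally, at points where the local description of the previous section is valid. So $Z = \pi^{-1}(C)$ is a smooth curve in the smooth locus of $V$, and $G$ permutes its components transitively. As $\pi^* K_W$ has degree 0 on each component, we have:
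\begin{equation}
\text{a $G$-invariant section of $\pi^* K_W^{\otimes j}$ vanishes either everywhere or nowhere on $Z$.}
\label{dichotomy}
\end{equation}

\begin{lemma}
Each component of $Z$ meets a ramification divisor, and no non-zero form in $U^{\new}$ restricts to zero on $Z$.
\label{restrict}
\end{lemma}
\begin{proof}
Let $Z_0$ be a component of $Z$. It passes through a general point of $V$. So there are coordinates $f, f'$ such that $f$ is non-constant on $Z_0$ and the wedge product $f^* K_X \otimes f'^* K_X \to K_V$ does not vanish identically on $Z_0$. Thus $K_V$ has positive degree on $Z_0$. As $\pi^* K_W$ has degree 0 there, $Z_0$ meets a ramification divisor.

The kernel, $N$, of $H^{\new} \to H^1(Z, \C)$ is a sub-Hodge structure defined over $\Q$. It does not depend on the general curve $C$, because these curves $Z$ form a topologically locally trivial family over a connected base. There is a morphism $\phi : \tilde{V} \to A$ to an abelian variety with $\phi^* H^1(A, \C) = N$, and $\phi$ is constant on each component of each such $Z$. The forms in $U^{\new}$ have positive order along each ramification divisor, and so restrict to zero on it. Hence $\phi$ is also constant on each of the finitely many ramification divisors. By the first part, $\phi$ takes finitely many values on a dense set. So it is constant, and $N = 0$.
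\end{proof}

\begin{lemma}
We are in case (A), and $a \leq 2$. If $a = 2$, then $U_\chi \wedge U_\chi \neq 0$ for every $\chi \neq 1$.
\label{small}
\end{lemma}
\begin{proof}
By Lemma~\ref{balanced}, we may assume that $\dim U_\chi \geq 2$ for all faithful $\chi$. Fix a point $z \in Z$ at which $\pi$ is unramified. It is enough to show that $U_\chi$ injects into the two-dimensional cotangent space of $V$ at $z$, for each faithful $\chi$.

Suppose that a non-zero $\alpha \in U_\chi$ vanishes at $z$. For each $\beta \in U_{\bar{\chi}}$, the form $\alpha \wedge \beta$ is an invariant section of $\pi^* K_W$, so it vanishes along $Z$ by \eqref{dichotomy}. By Lemma~\ref{restrict}, the eigenform $\alpha$ is non-zero at a general point of each component of $Z$. Hence the forms in $U_{\bar{\chi}}$ are pointwise proportional along $Z$, and in particular at $z$. As $\dim U_{\bar{\chi}} \geq 2$, some non-zero $\beta \in U_{\bar{\chi}}$ vanishes at $z$. Repeating the argument, every form in $U_\chi$ is proportional to $\beta$ along $Z$. So $U_\chi \wedge U_{\bar{\chi}}$ vanishes along $Z$. As $C$ is general, this contradicts Lemma~\ref{wedge}.
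\end{proof}

Write $\ell = n$, which is an odd prime. Fix a ramification divisor $E$ which meets $Z$, a point $z \in Z \cap E$, and coordinates $y, x = x_2$ at $z$ as before. The inertia group of $E$ is all of $G$. For $1 \leq c \leq \ell - 1$, write $U_c$ for the space $U_\chi$ with $c_\chi = c$ along $E$. The \emph{leading term} of $\gamma \in U_c$ is the value of $y^{-c} \gamma$ at $z$. It is a vector in the plane with basis $dy / y, dx$.

\begin{lemma}
If $a = 2$, the leading terms of a basis of $U_c$ are linearly independent. If $a = 1$ and $c \neq d$, the leading terms of generators of $U_c$ and $U_d$ are linearly independent.
\label{leading}
\end{lemma}
\begin{proof}
Put $d = c$ in the first case. Let $\varphi$ be the wedge product of the two forms in question, and let $\varphi'$ be the corresponding wedge product for $U_{\ell - c}$ and $U_{\ell - d}$. Both are non-zero, by Lemmas~\ref{wedge} and~\ref{small}, so neither vanishes identically on $Z$. The four characters involved form two conjugate pairs. Hence $\varphi \varphi'$ is $G$-invariant and has order at least $2\ell$ along every ramification divisor. It is thus a section of $\pi^* K_W^{\otimes 2}$, and by \eqref{dichotomy} it does not vanish at $z$. This says that the product of $y^{-c - d} \varphi$ and $y^{c + d - 2\ell} \varphi'$ is non-zero at $z$ in our frame. Both factors have holomorphic coefficients, so the first is non-zero at $z$.
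\end{proof}

Fix a coordinate $f$. For $\omega \in H^0(X, K_X)$, write
$$f^* \omega = \omega_0 + \omega_1 + \cdots + \omega_{\ell - 1},$$
where $\omega_0$ is invariant and $\omega_c \in U_c$. Since $G$ is transitive on the coordinates, each map $\omega \mapsto \omega_c$ is onto $U_c$.

\begin{lemma}
The coordinate $f$ is non-constant on $E$, and $g = a = 2$.
\label{diagonal}
\end{lemma}
\begin{proof}
Suppose $f$ is constant on $E$. Then $f^* \omega$ has positive order along $E$, and so does $\omega_0$. The powers of $y$ in $\omega_0$ are multiples of $\ell$, so its order is at least $\ell$.

If $a = 2$, choose $\omega, \omega'$ such that $\omega_1, \omega'_1$ is a basis of $U_1$. The values of $y^{-1} f^* \omega$ and $y^{-1} f^* \omega'$ at $z$ are the leading terms of $\omega_1$ and $\omega_1'$. These are independent by Lemma~\ref{leading}, but $f^* \omega \wedge f^* \omega' = 0$.

If $a = 1$, choose $\omega$ with $\omega_1 \neq 0$. As $g \geq 2$, there is also an $\omega' \neq 0$ with $\omega'_1 = 0$. The form $f^* \omega'$ is not invariant, as otherwise the differentials of all the coordinates would be proportional. Let $d$ be the least positive index with $\omega'_d \neq 0$, so that $2 \leq d \leq \ell - 1$. The values of $y^{-1} f^* \omega$ and $y^{-d} f^* \omega'$ at $z$ are the leading terms of $\omega_1$ and $\omega'_d$, and we have the same contradiction.

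So $f$ is non-constant on $E$. In a local coordinate $t$ on $X$, write $f = f_0(x) + u(x) y + O(y^2)$, with $f_0$ non-constant, and write $\omega = d\Psi(t)$. Then $f^* \omega = d\bigl(\Psi(f_0) + \Psi'(f_0) u y + O(y^2)\bigr)$, and so the part of $\omega_1$ of order 1 is
$$d\bigl(\Psi'(f_0(x))\, u(x)\, y\bigr).$$
By Lemma~\ref{leading}, the non-zero forms in $U_1$ have order exactly 1, so $u$ is not identically zero. As $f_0$ is non-constant, the displayed form is then non-zero for every $\omega \neq 0$. Thus $\omega \mapsto \omega_1$ is injective, and $2 \leq g \leq a \leq 2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{surface}]
Only the statement about \'etale covers remains. We first show that $\kappa(W) = 1$. Otherwise, $\pi^* K_W$ has at most one section up to scaling. Let $\chi \neq 1$. As $a = 2$, for each non-zero $\alpha \in U_\chi$ there is a non-zero $\beta \in U_{\bar{\chi}}$ with $\alpha \wedge \beta = 0$. By Theorem~\ref{cdf}, $\alpha$ lies in $p^* H^1(B, \C)$ for some morphism $p$ onto a curve $B$. These subspaces are defined over $\Q$, so there are countably many, and one of them must contain $U_\chi$. Then $U_\chi \wedge U_\chi = 0$, contradicting Lemma~\ref{small}.

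The sum of the coordinates defines a morphism $W \to \Pic^\ell(X)$. All the coordinates agree on $E$, so by Lemma~\ref{diagonal} the image contains the curve $\{ [\ell P] : P \in X \}$. This curve generates the abelian surface $J$, and so has geometric genus at least 2. If it is the whole image, we are done.

Otherwise, $W$ is birational to a normal surface $W'$ which is finite over an abelian surface, and there is a morphism $W \to W'$. By a theorem of Kawamata \cite[Theorem 13]{Kaw}, a normal variety of Kodaira dimension $\kappa$ which is finite over an abelian variety has a finite \'etale cover which is the product of an abelian variety and a variety of general type of dimension $\kappa$. Here the second factor is a curve of genus at least 2. Pulling this cover back to $W$ completes the proof.
\end{proof}

\section{Subvarieties of any dimension}
\label{sechigh}
We can now combine the last two sections.

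\begin{proof}[Proof of Theorem~\ref{maingeom}]
In case (A), the theorem is Proposition~\ref{sections}(3) if $k \geq 3$, and Proposition~\ref{surface} if $k = 2$.

In case (B), Proposition~\ref{surface} shows that every free surface is of general type. Suppose that $W$ is not of general type. As $\kappa(W) \geq 0$, it has an Iitaka fibration. A very general fibre $F$ has positive dimension, has $\kappa(F) = 0$, and is birational to a free subvariety of $X^n / C_n$. It is not a surface, and Proposition~\ref{sections}(2), applied to $F$, rules out $\dim F \geq 3$. So $F$ is a curve of genus 1. But then the fibres over a general curve in the base sweep out a free surface which is not of general type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainarith}]
Let $W$ be an irreducible component of the Zariski closure of $S_n$. It has a dense set of $K$-points with distinct coordinates, so it is geometrically integral and free. Suppose $\dim W \geq 2$. By the Bombieri--Lang conjecture, $W$ is not of general type. So by Theorem~\ref{maingeom}, over a finite extension of $K$, a smooth projective model of $W$ has a finite \'etale cover which maps onto a curve of genus at least 2. By the Chevalley--Weil Theorem, this cover has a dense set of points over a single number field. The same is then true of the curve, contradicting Faltings' Theorem.

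Hence $\dim W \leq 1$, and Proposition~\ref{dimone} applies. The converse is Lemma~\ref{sourceinf}.
\end{proof}

\section{Pointless curves}
\label{secpointless}
Let $(\pi : Z \to Y, f)$ be a cyclic source of prime degree $\ell$. Its \emph{trace} is the $K$-morphism
$$t : Y \to \Pic^\ell(X), \qquad y \mapsto [f_* \pi^* y].$$
If $t$ is non-constant, then $Y$ is an elliptic curve, and $t(Y)$ is a translate of an elliptic curve in $J$ which is isogenous to $Y$ over $K$. This curve has positive rank.

Both \cite{RawCubic} and \cite{VirVog} use the fact that total ramification gives a linear equivalence $D \sim \ell P$. Viray and Vogt combine it with the Manin--Mumford conjecture. We argue in the same way, using instead the Mordell--Lang conjecture for curves, proved by Faltings and Raynaud (see \cite{McQ}). It states that a curve of geometric genus at least 2 in an abelian variety meets a subgroup of finite rank in a finite set.

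\begin{proposition}
Assume that $J$ contains no elliptic curve of positive rank over $K$. For all sufficiently large primes $\ell$, the trace of a cyclic source of degree $\ell$ is constant, with value $[\ell P]$ for some $P \in X(K)$.
\label{trace}
\end{proposition}
\begin{proof}
Define $\iota : X \to J$ by $\iota(P) = [(2g - 2) P - K_X]$. Its image generates $J$, and so has geometric genus at least 2. Hence the set $\Sigma$, of those $P \in X(\bar{K})$ for which a positive multiple of $\iota(P)$ lies in $J(K)$, is finite.

By assumption, the trace of a source is constant, with value some $D \in \Pic^\ell(X)(K)$. As $Z$ has genus at least 2 and $Y$ has genus at most 1, $\pi$ has a ramification point $z$. It is totally ramified, so $P = f(z)$ satisfies $[\ell P] = D$. Then $\ell \iota(P) \in J(K)$, and so $P \in \Sigma$. If $P$ has a Galois conjugate $P' \neq P$, then $[\ell P'] = D$ as well, and $[P - P']$ has order exactly $\ell$. Since $\Sigma$ is finite, this can happen for only finitely many $\ell$.
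\end{proof}

All large primes are admissible, so Proposition~\ref{trace} and Theorem~\ref{mainarith} give Theorem~\ref{mainpointless}. When $X(K)$ is non-empty, the same argument shows, under the Bombieri--Lang conjecture and for large $\ell$, that the orbits of all but finitely many cyclic points of degree $\ell$ lie in the linear systems $|\ell P|$ with $P \in X(K)$.

\section{Bad reduction and modular curves}
\label{secred}
Let $v$ be a place at which $X$ has semistable reduction. Let $F$ be the completion of the maximal unramified extension of $K_v$, let $\mathcal{X}$ be a regular semistable model of $X_F$, and let $\Phi$ be the component group of the N\'eron model of $J_F$. For components $X_1, X_2$ of the special fibre of $\mathcal{X}$, choose points $P_i \in X(F)$ which specialise to $X_i$. The \emph{class of $X_1 - X_2$} is the image, $c$, of $[P_1 - P_2]$ in $\Phi$.

We use two standard facts \cite[\S 7.4, \S 9.7]{BLR}. Let $F' / F$ be finite, with component group $\Phi'$. The first is that $\Phi \to \Phi'$ is injective. The second is that if two points of $X(F')$ specialise to smooth points of the special fibre of $\mathcal{X}$, on the same component, then their difference is trivial in $\Phi'$.

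\begin{proof}[Proof of Theorem~\ref{mainred}]
Suppose there is a cyclic source $(\pi : Z \to Y, f)$ of degree $\ell$, with trace $t$. By the assumption on $h$, we have $h(t(y) - t(y')) = 0$ for all $y, y' \in Y(\bar{F})$.

The component $X_i$ defines a valuation on $F(X)$. Extend it along $f$ to a valuation $w_i$ on $F(Z)$, which is a field by Lemma~\ref{sourceinf}. The residue field of $w_i$ is a finite extension of the function field of $X_i$, and so has genus at least 2. We claim that $\sigma$ fixes $w_i$. If not, then as $\ell$ is prime, the decomposition group of $w_i$ over $F(Y)$ is trivial. The restriction of $w_i$ to $F(Y)$ then has the same residue field, so some model of $Y$ has a component of genus at least 2 in its special fibre. By the semistable reduction theorem, this is impossible for a curve of genus at most 1.

Let $\mathcal{Z}$ be the normalisation in $F(Z)$ of the closure of the image of $(f \circ \sigma^j)_j : Z_F \to \mathcal{X}^\ell$. By the claim, the centre of $w_i$ on $\mathcal{Z}$ is a component of the special fibre which each of the $\ell$ projections maps onto $X_i$. Choose $z_i \in Z(\bar{F})$ specialising to a general point of this component. Then all $\ell$ points $f(\sigma^j z_i)$ specialise to smooth points of the special fibre lying on $X_i$.

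Let $F'$ be a finite extension of $F$ over which $z_1$ and $z_2$ are defined. The point
$$t(\pi(z_1)) - t(\pi(z_2)) = \sum_{j = 0}^{\ell - 1} \bigl[ f(\sigma^j z_1) - f(\sigma^j z_2) \bigr]$$
has image $\ell c$ in $\Phi'$. It is killed by $h$, so $\ell\, h(c) = 0$ in $\Phi'$, and therefore in $\Phi$. This is a contradiction.
\end{proof}

We now turn to modular curves. Let $N = pM$ be squarefree, with $p$ prime. By Deligne and Rapoport \cite[VI.6.9]{DelRap}, the geometric fibre of $X_0(N)$ at $p$ consists of two copies $X_1, X_2$ of $X_0(M)$, crossing transversally at the supersingular points. By the mass formula, the number, $s$, of these points satisfies
$$s \geq \frac{(p - 1) M}{12} \geq \frac{N}{24}.$$
The cusps $\infty$ and $w_p \infty$ specialise to different components, so we may take $c$ to be the class of $[\infty - w_p \infty]$.

\begin{lemma}
The order of $c$ is at least $s$.
\label{order}
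\end{lemma}
\begin{proof}
In the dual graph of the regular model, $X_1$ and $X_2$ are joined by $s$ paths, of lengths $e_1, \ldots, e_s$. Suppose $mc = 0$, with $m > 0$. By Raynaud's description of $\Phi$ \cite[\S 9.6]{BLR}, some vertical divisor has intersection number $m$ with $X_1$, $-m$ with $X_2$, and 0 with all other components. Its coefficients are in arithmetic progression along each path. If $b$ is the coefficient of $X_2$ minus that of $X_1$, the common differences are the integers $b / e_j$, and their sum is $m$. So they are all positive, and $m \geq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainmod}]
As $N$ is squarefree, all the endomorphisms of $J_0(N)$ are defined over $\Q$, and its simple factors have totally real fields as their endomorphism algebras \cite{Rib}. So every odd prime is admissible, and every elliptic curve in $J_0(N)_{\bar{\Q}}$ is defined over $\Q$.

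Let $p$ be the least prime dividing $N$. Then $M \geq \sqrt{N}$, so $X_0(M)$ has genus at least 2 once $N$ is large. Let $q$ be the least prime not dividing $N$, and put
$$h = \prod_{|b| \leq 2 \sqrt{q}} (T_q - b),$$
where $b$ runs over integers. By the Eichler--Shimura relation, $T_q$ acts on an elliptic curve $E \subset J_0(N)$ as the integer $a_q(E)$. So $h$ vanishes on $E$ by Hasse's bound.

On differences of cusps, $T_q$ acts as $q + 1$. Hence $h(c) = Rc$, where $R = \prod_b (q + 1 - b)$ satisfies $0 < R \leq (4q)^{4 \sqrt{q} + 1}$. Since $q = O(\log N)$, we have $R = N^{o(1)}$, and so $R < N / 24$ for large $N$. By Lemma~\ref{order}, $h(c) \neq 0$. Therefore $\ell\, h(c) = 0$ for at most one prime $\ell$, and the order of $h(c)$ does not change when the ground field is extended. For every other odd prime, Theorem~\ref{mainred} shows that there is no cyclic source of degree $\ell$ over any number field $K$.

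Under the Bombieri--Lang conjecture, Theorem~\ref{mainarith} now shows that $X_0(N)$ has finitely many cyclic points of degree $\ell$ over $K$. A point over a cyclic degree $\ell$ extension of $K$ is either one of these or one of the finitely many $K$-points, which gives the statement on $j$-invariants.
\end{proof}

Small levels can be checked by hand, and we finish with one for which there is no exceptional prime.

\begin{example}
Let $N = 46$ and $p = 2$. The two components are copies of $X_0(23)$, which has genus 2. In characteristic 2 there is one supersingular elliptic curve, and it has 12 automorphisms modulo $\pm 1$. Neither $-1$ nor $-3$ is a square modulo 23, so these act freely on the 24 subgroups of order 23. Hence $s = 2$ and $e_1 = e_2 = 1$, and $c$ has order 2. The only elliptic curve in $J_0(46)$ has conductor 46 and rank 0 \cite{Cre}, so over $\Q$ we may take $h = 1$. Assuming the Bombieri--Lang conjecture, for every odd prime $\ell$, only finitely many $j$-invariants belong to elliptic curves with a cyclic 46-isogeny over a cyclic number field of degree $\ell$.
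\end{example}

\end{document}
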